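# Finding a Second Hamiltonian Path is PPAD-complete in Planar Subcubic Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1978, Thomason gave a parity argument that guarantees a second Hamiltonian path or cycle without finding it efficiently. Liu recently proved the corresponding search problems PPA-complete, both for paths in graphs of maximum degree 3 and for cycles in graphs with all degrees odd (Papadimitriou's problem SMITH). This left the planar case undetermined. We prove that the path problem is PPAD-complete in planar graphs of maximum degree 3. We also prove that SMITH is PPAD-complete when all vertices but one have degree 3 and induce a planar graph. Finally, we show that SMITH in planar graphs belongs to PPAD, so it is not PPA-complete unless PPA = PPAD.

## 1 Introduction

Smith's theorem says that every edge of a cubic graph lies on an even number of Hamiltonian cycles [12]. Thomason [11] extended it to all graphs with odd degrees by proving a statement about paths: the number of Hamiltonian paths that start at a given vertex and end at a vertex of even degree is even. Thus one such path or cycle guarantees another. Papadimitriou [10] named the search problem for cycles SMITH, placed it in the class PPA of undirected parity arguments, and asked whether it is PPA-complete. Liu [9] proved that it is. He first showed that the path problem is hard in graphs of maximum degree 3, and then added one vertex of high degree to obtain an instance of SMITH.

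Much less is known for planar graphs. Thomason's proof gives an algorithm, but it can take exponentially many steps even in 3-connected planar cubic graphs [2]. In bipartite planar graphs of minimum degree at least 3, Björklund, Kaski, and Nederlof [1] find a second Hamiltonian cycle in linear time. Li, Yu, and Zhou [8] proved that a second cycle exists in every Hamiltonian planar graph of minimum degree at least 3. Liu's graphs are not planar. For the planar versions of his two problems, we know of no earlier hardness result and no upper bound better than PPA.

**Our Results.** We determine the complexity of Thomason's path problem in planar graphs of maximum degree 3. It is complete for PPAD, the subclass of PPA defined by directed parity arguments. The same holds for SMITH in Liu's class of graphs when the exceptional vertex can be deleted to leave a planar graph. For SMITH in planar graphs we prove membership in PPAD, but we do not prove hardness. Table 1 lists these results.

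| Problem | In general | With planarity |
|---|---|---|
| Second path, maximum degree 3 | PPA-complete [9] | **PPAD-complete** |
| SMITH, every vertex except $t$ cubic | PPA-complete [9] | **PPAD-complete** ($G-t$ planar) |
| SMITH | PPA-complete [9] | **In PPAD** |
| SMITH, cubic | In PPA [10] | **In PPAD** |

*Table 1: Finding a second Hamiltonian path or cycle. Our results are in bold.*

Both bounds use the tree that a Hamiltonian path determines on the faces of a plane graph. Such trees are a familiar tool; for example, Demaine and Rudoy [4] use them to classify Hamiltonicity in grid graphs. Orienting a pivoting algorithm by permutation signs is also a known idea, developed for Euler complexes by Végh and von Stengel [13]. Our intermediate problem resembles the room partitions of Edmonds and Sanità [5], and we state it in terms of edge orientations, as in constraint logic [6].

Section 2 defines the problems. Section 3 proves membership in PPAD by orienting Thomason's argument. Section 4 proves PPAD-hardness of an orientation problem, and Section 5 reduces that problem to finding a second Hamiltonian path. Section 6 describes what remains open.

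## 2 Terminology

Graphs are finite and simple unless they are called multigraphs. A *plane graph* is a graph drawn in the plane without crossings. Every edge consists of two *half-edges*, one at each end. A *corner* is the angle between two consecutive half-edges at a vertex.

**Definition 2.1.** Let $G$ be a graph with a specified vertex $s$ of degree 1. An ***admissible path*** is a Hamiltonian path from $s$ to a vertex of even degree.

Requiring $s$ to have degree 1 loses nothing, because we can attach a new leaf to any desired starting vertex.

**Problem 1.** SECOND HAMILTONIAN PATH: given $G$, $s$, and an admissible path, find a different admissible path.

**Problem 2.** SMITH: given a graph in which every degree is odd, and a Hamiltonian cycle, find a different Hamiltonian cycle.

**Definition 2.2.** A graph is ***subcubic*** if its maximum degree is at most 3. A graph $G$ is ***apex-cubic*** if it has a vertex $t$ such that $G-t$ is planar and every vertex other than $t$ has degree 3.

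The class PPAD [10] consists of the search problems that reduce in polynomial time to END-OF-LINE. In that problem, successor and predecessor circuits describe a digraph with all indegrees and outdegrees at most 1. We are given a node of indegree 0 and outdegree 1, and must find another node of total degree 1.

**Definition 2.3.** Let $P$ be a Hamiltonian path from $s$ in a plane graph $G$. The edges outside $P$ are ***omitted***. The face incident with $s$ is the ***root face***, and we always draw it as the outer face. The ***face tree*** of $P$ has the faces of $G$ as nodes, and for each omitted edge it joins the faces on the two sides of that edge.

The face tree is a spanning tree of the dual graph, because $P$ is a spanning tree of $G$. This is the classical duality between trees and cotrees.

## 3 The Planar Problems are in PPAD

In this section, we prove the following.

**Theorem 3.1.** *SECOND HAMILTONIAN PATH is in PPAD for plane graphs in which every vertex of even degree either has degree 2 or lies on the root face.*

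**Corollary 3.2.** *SECOND HAMILTONIAN PATH in planar subcubic graphs, SMITH in planar graphs, and SMITH in apex-cubic graphs are all in PPAD.*

**Proof:** The first problem is a special case of the theorem.

For the second, choose an edge $ab$ of the given cycle. Delete it, and attach a leaf $s$ to $a$ inside the resulting face. The only vertex of even degree is now $b$, which lies on the root face. The admissible paths correspond bijectively to the Hamiltonian cycles through $ab$.

For the third, choose an edge $ta$ of the given cycle. Delete $t$ and attach a leaf $s$ to $a$. The result is planar and subcubic, and its vertices of degree 2 are the former neighbors of $t$ other than $a$. The admissible paths correspond bijectively to the Hamiltonian cycles through $ta$. ∎

We first recall Thomason's argument. Let $P$ be a Hamiltonian path from $s$ to $v$, and let $e=vw$ be an omitted edge. Let $u$ be the successor of $w$ on $P$, and put $f=wu$. Then $P'=P+e-f$ is a Hamiltonian path from $s$ to $u$, called the *rotation of $P$ at $e$*. Rotating $P'$ at $f$ gives back $P$. Rotations therefore define an undirected graph on the Hamiltonian paths from $s$, in which $P$ has degree $\deg(v)-1$.

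We will orient this graph so that only the admissible paths are unbalanced.

### 3.1 The Sign of a Path

At each vertex of degree $d$, number the half-edges $1,\dots,d$ clockwise. If $d$ is even and at least 4, choose the numbering so that the corner between $d$ and $1$ belongs to the root face. For two half-edges $g,h$ at the same vertex, with numbers $i\ne j$, define

$$
\omega(g,h)=\begin{cases}(-1)^{i+j} & \text{if } i<j,\\ -(-1)^{i+j} & \text{if } i>j.\end{cases}
$$

Thus $\omega(h,g)=-\omega(g,h)$.

Let $P$ be a Hamiltonian path from $s$, and root its face tree at the root face. Each omitted edge separates a parent face from a child face. Direct the edge so that the child face is on its left.

Now list all half-edges of $G$. First list those of $P$, in order from $s$. Then, for each omitted edge, list its tail half followed by its head half. Let $\pi(P)$ be the sign of this list as a permutation of some fixed reference order. The order of the omitted edges does not affect $\pi(P)$, because each contributes a block of length two. Define

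$$
\sigma(P)=\pi(P)\prod_{x}\omega(\mathrm{in}_x,\mathrm{out}_x),
$$

where $x$ ranges over the internal vertices of $P$, and $P$ enters $x$ by $\mathrm{in}_x$ and leaves by $\mathrm{out}_x$.

Write $e_v$ for the half of an edge $e$ at its end $v$. If $P$ ends at $v$ with the half-edge $a$, and $e$ is an omitted edge at $v$, define

$$
\tau(P,e)=\sigma(P)\,\omega(a,e_v).
$$

All these signs can be computed in polynomial time.

### 3.2 Orienting the Rotations

**Lemma 3.3.** *If $P'=P+e-f$ is the rotation of $P$ at $e$, then $\tau(P',f)=-\tau(P,e)$.*

**Proof:** Write $e=vw$ and $f=wu$ as above. We have $w\ne s$ because $s$ is a leaf, and $u\ne v$ because $G$ is simple. Let $a$ and $b$ be the last half-edges of $P$ and $P'$, respectively. Let $c$ be the half-edge by which both paths enter $w$.

Let $K$ be the cycle in $P+e$. The subpath from $s$ to $w$ lies outside $K$. Hence the angle of $K$ at $w$ that lies inside $K$ is the angle between $e_w$ and $f_w$ that does not contain $c$. Let $k$ be the number of half-edges strictly within this angle. We claim that

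$$
\omega(c,e_w)\,\omega(c,f_w)=-(-1)^k. \tag{1}
$$

Let $i$ and $j$ be the numbers of $e_w$ and $f_w$, and let $d=\deg(w)\ge3$. If the number of $c$ is not between $i$ and $j$, then the left side of (1) is $(-1)^{i+j}$ and $k=|i-j|-1$, so (1) holds. Otherwise the left side is $-(-1)^{i+j}$ and $k=d-|i-j|-1$. In this case the corner between $d$ and $1$ is inside $K$, so it does not belong to the root face. By our choice of numbering, $d$ is odd, and (1) holds again.

We now compare $\sigma(P)$ with $\sigma(P')$. There are four differences.

1. The subpath from $u$ to $v$ is reversed. If it has $q$ edges, reversing its $2q$ half-edges contributes $(-1)^q$. Reversing the arguments of $\omega$ at its $q-1$ internal vertices contributes $(-1)^{q-1}$. The total factor is $-1$.

2. The blocks of $e$ and $f$ exchange places, which is an even permutation. As path edges, $f$ in $P$ and $e$ in $P'$ both leave $w$, so they run in opposite directions around $K$. As omitted edges, $e$ for $P$ and $f$ for $P'$ both have their child face inside $K$, so they run in the same direction around $K$. Exactly one of the two blocks is therefore reversed, giving a factor $-1$.

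3. Some other omitted edges change direction. Both face trees consist of the same tree outside $K$ and the same tree inside $K$, joined across $e$ in one case and across $f$ in the other. The outside tree keeps its root. The root of the inside tree moves from the face at $e$ to the face at $f$. The tree path between these faces crosses exactly the $k$ edges in the angle at $w$. These edges are reversed, giving a factor $(-1)^k$.

4. At the vertices $w,u,v$, the factor $\omega(c,f_w)\,\omega(f_u,b)$ is replaced by $\omega(c,e_w)\,\omega(e_v,a)$.

Multiplying these factors and applying (1), we obtain

$$
\sigma(P)\sigma(P')=-\omega(f_u,b)\,\omega(e_v,a)=-\omega(b,f_u)\,\omega(a,e_v).
$$

This says that $\tau(P,e)\,\tau(P',f)=-1$. ∎

By Lemma 3.3, we can consistently direct each rotation away from $P$ when $\tau(P,e)=1$, and toward $P$ when $\tau(P,e)=-1$.

**Lemma 3.4.** *The outdegree of $P$ minus its indegree is $\pm1$ if $P$ is admissible, and $0$ otherwise.*

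**Proof:** Suppose that $P$ ends at a vertex of degree $d$, with the half-edge numbered $i$. The difference is $\sigma(P)$ times

$$
\sum_{j=i+1}^{d}(-1)^{i+j}-\sum_{j=1}^{i-1}(-1)^{i+j}.
$$

The first sum is $-1$ if $d-i$ is odd and $0$ otherwise. The second is $-1$ if $i-1$ is odd and $0$ otherwise. They are equal if $d$ is odd, and differ by one if $d$ is even. ∎

**Proof of Theorem 3.1:** At each path $P$, order the incoming arcs and the outgoing arcs by the number of the half-edge $e_v$. Split $P$ into copies, giving the $j$th copy the $j$th incoming arc and the $j$th outgoing arc, when they exist. Successors and predecessors in the resulting digraph can be computed in polynomial time.

By Lemma 3.4, each admissible path has exactly one copy of total degree 1, and no other path has such a copy. After reversing all arcs if necessary, that copy of the given path has indegree 0. This is an instance of END-OF-LINE, and every solution names a different admissible path. ∎

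## 4 Finding a Second Orientation is PPAD-hard

Our hardness proof passes through a problem with only local constraints.

**Definition 4.1.** A ***network*** is a connected multigraph, with loops allowed, that has two kinds of nodes. A ***junction*** has degree 2 or 3. A ***ring*** has degree 4 or 5 and comes with a cyclic order of its half-edges. An orientation of the edges is ***valid*** if

- every junction has exactly one incoming half-edge, and
- every ring has exactly two outgoing half-edges, and they are consecutive.

A network is ***plane*** if it is drawn without crossings and the drawing respects the cyclic orders.

**Problem 3.** SECOND ORIENTATION: given a network and a valid orientation, find a different valid orientation.

We will prove the following.

**Theorem 4.2.** *SECOND ORIENTATION is PPAD-hard, even for plane networks with exactly one junction of degree 2.*

We reduce from a problem of Deligkas, Fearnley, Hollender, and Melissourgos.

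**Problem 4.** PURE-CIRCUIT: we are given variables and gates. Each gate involves three distinct variables, and each variable is an output of exactly one gate. We must assign each variable a value in $\{0,1,\bot\}$ subject to the following conditions.

- For a NOR gate with inputs $u,v$ and output $w$: if $u=v=0$ then $w=1$, and if $u=1$ or $v=1$ then $w=0$.
- For a PURIFY gate with input $u$ and outputs $v,w$: at least one of $v,w$ is in $\{0,1\}$, and if $u\in\{0,1\}$ then $v=w=u$.

**Theorem 4.3** ([3]). *PURE-CIRCUIT is PPAD-complete.*

### 4.1 Switch Gadget

A *wire* is an edge with a reference direction. In an orientation, the wire has value 1 if it points in its reference direction, and value 0 otherwise. The words "enters" and "leaves" below refer to reference directions.

For $\kappa\in\{0,1\}$, a *$\kappa$-switch* consists of a ring of degree 5 and a junction of degree 3. The half-edges of the ring are named, in cyclic order,

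$$
\textit{main},\quad \textit{open},\quad \textit{branch},\quad \textit{bypass},\quad \textit{shut}.
$$

An internal wire leaves the ring at *bypass* and enters the junction. There are three pairs of external wires.

- The *main wires*: $m$ enters the ring at *main*, and $m'$ leaves the junction.
- The *branch wires*: $b$ leaves the ring at *branch*, and $b'$ enters the junction.
- The *control wires*: if $\kappa=1$, then $c$ enters at *shut* and $c'$ leaves at *open*. If $\kappa=0$, then $c$ enters at *open* and $c'$ leaves at *shut*.

We use the same letter for a wire and its value. The junction is satisfied exactly when $m'$ equals $b'$ plus the value of the bypass wire. Table 2 therefore lists all valid states of a switch.

| State | Outgoing at the ring | $m$ | $b$ | $(c,c')$ | Junction condition |
|---|---|---|---|---|---|
| 1 | *shut, main* | 0 | 0 | $(1-\kappa,1-\kappa)$ | $m'=b'$ |
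| 2 | *main, open* | 0 | 0 | $(\kappa,\kappa)$ | $m'=b'$ |
| 3 | *open, branch* | 1 | 1 | $(\kappa,\kappa)$ | $m'=b'$ |
| 4 | *branch, bypass* | 1 | 1 | $(1,0)$ | $m'=1,\ b'=0$ |
| 5 | *bypass, shut* | 1 | 0 | $(1-\kappa,1-\kappa)$ | $m'=1,\ b'=0$ |

*Table 2: The states of a $\kappa$-switch.*

Inspecting the five rows gives the following property.

**Lemma 4.4.** *In every state, $c\ge c'$. If also $b\ge b'$, then $m\ge m'$.*

### 4.2 Reduction

Given an instance of PURE-CIRCUIT, create one switch for each input of each gate. We say that this switch *reads* the input variable. A PURIFY gate gets one 1-switch. A NOR gate with inputs $u,v$ gets two 0-switches, the first reading $u$ and the second reading $v$.

For each variable, connect the switches that read it in series through their control wires, identifying $c'$ of each with $c$ of the next. The resulting sequence of wires is the *track* of the variable. If no switch reads the variable, its track is a single wire. Make the remaining connections as follows.

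- For a PURIFY gate with outputs $v,w$, identify the last wire of the track of $v$ with the first wire of the track of $w$. The combined sequence begins with $b$ and ends with $b'$ of the gate's switch.
- For a NOR gate with output $w$, identify $b,b'$ of the first switch with $m,m'$ of the second. The track of $w$ begins with $b$ and ends with $b'$ of the second switch.
- Arrange the PURIFY switches and the first NOR switches in a cycle, identifying $m'$ of each with $m$ of the next. These wires form the *power loop*.

The result is a connected network. Setting every wire to 0 gives a valid orientation, with each switch in state 1 or 2. This is the given orientation.

**Lemma 4.5.** *Every other valid orientation yields a solution of the PURE-CIRCUIT instance.*

**Proof:** Consider any valid orientation. By Lemma 4.4, values do not increase along a track. Hence $b\ge b'$, and so $m\ge m'$, at every PURIFY switch and every second NOR switch. It follows that $b\ge b'$, and so $m\ge m'$, at every first NOR switch as well. Values therefore do not increase around the power loop, so all its wires have the same value.

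Suppose this value is 0. Every switch on the power loop is in state 1 or 2 and has $b=0$. The second NOR switches are then also in state 1 or 2. Every track starts with 0, so it is 0 throughout. All remaining wires are 0 by Table 2, and we have the given orientation.

Suppose instead that the power loop has value 1. Assign a variable the common value of the wires on its track if they agree, and $\bot$ otherwise. A $\kappa$-switch with $m=m'=1$ has the following behavior.

- If it reads a variable of value $\kappa$, it is in state 3, and $b=b'=1$.
- If it reads a variable of value $1-\kappa$, it is in state 5, and $b=b'=0$.

Consider a PURIFY gate with input $u$ and outputs $v,w$. If the wire shared by the two output tracks is 1, then $v=1$. If it is 0, then $w=0$. Moreover, if $u\in\{0,1\}$, then $b=b'=u$, so $v=w=u$.

Consider a NOR gate with inputs $u,v$ and output $w$. If $u=v=0$, the first switch has $b=b'=1$. The second then has $m=m'=1$ and $b=b'=1$, so $w=1$. If $u=1$, the second switch has $m=0$, hence $b=0$, so $w=0$. If $v=1$, the second switch is in state 1 or 5, so again $b=0$ and $w=0$. ∎

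**Proof of Theorem 4.2:** It remains to make the network plane. Place its nodes on a line, with their half-edges leading upward in the required order. Join the two halves of each edge by a rectangular arch, using a different height for each edge. There are polynomially many crossings, and each involves exactly two edges.

Replace each crossing by a ring of degree 4. Such a ring is satisfied exactly when one half-edge of each opposite pair is outgoing, that is, when both original edges are oriented consistently through the crossing. Finally, subdivide one edge by a junction of degree 2. Both operations preserve valid orientations bijectively. The theorem follows from Lemma 4.5 and Theorem 4.3. ∎

## 5 Planar Subcubic Second Hamiltonian Path is PPAD-complete

In this section, we prove the following.

**Theorem 5.1.** *Let $N$ be a plane network that has a valid orientation and exactly one junction of degree 2. In polynomial time, we can construct a planar subcubic graph $G$ with a unique leaf $s$ whose admissible paths are in bijection with the valid orientations of $N$. Both directions of the bijection can be computed in polynomial time.*

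Together with the preceding sections, this gives our main result.

**Corollary 5.2.** *SECOND HAMILTONIAN PATH in planar subcubic graphs and SMITH in apex-cubic graphs are PPAD-complete.*

**Proof:** Membership is Corollary 3.2. Hardness of the first problem follows from Theorems 4.2 and 5.1.

For the second, we use a variant of Liu's construction with two copies [9]. Take two copies of $G$ and identify their leaves to form one vertex $s$ of degree 2. This graph is planar, all its degrees are 2 or 3, and it has an odd number of vertices of degree 2. Join all of these to a new vertex $t$. The result is apex-cubic and has only odd degrees.

Deleting $t$ from a Hamiltonian cycle leaves a Hamiltonian path, which must have the cut vertex $s$ in its interior. Splitting it at $s$ gives an admissible path in each copy of $G$. Conversely, every pair of admissible paths gives a Hamiltonian cycle. Start with the cycle that uses the given path in both copies. Any other Hamiltonian cycle reveals a different admissible path. ∎

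The proof of Theorem 5.1 has four steps.

1. We replace $N$ by a plane *skeleton*, in which valid orientations correspond to certain perfect matchings. These matchings will be the omitted edges.
2. We mark some corners of the skeleton, and lengthen it until each face has the right number of marks.
3. We divide the faces by paths of length two, so that each mark has its own face.
4. We assign to each face an omitted edge on its boundary. This assignment shows both that the intended paths are Hamiltonian and that no admissible path ends at the wrong vertex.

### 5.1 Skeleton

Let $z$ be the junction of degree 2. Keep each junction as a vertex. Replace each ring of degree $d$ by a cycle of length $d$, attaching its half-edges to the vertices of the cycle in order. This cycle bounds a *ring face*.

Fix a direction for each edge of $N$, and replace the edge by a *thread*

$$
u,\ p_1,\ x_1,\ p_2,\ \dots,\ x_{k-1},\ p_k,\ v\qquad(k\ge2).
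$$

The lengths of the threads will be chosen in Section 5.2. We call the $p_i$ *pivots* and the $x_i$ *inner elements*. The *elements* are the inner elements, the junctions, and the ring vertices. The resulting connected plane graph is the *skeleton*. Its faces other than the ring faces are called *regions*, and they correspond to the faces of $N$.

Let $p$ be the number of pivots and $r$ the number of rings.

**Lemma 5.3.** *There are $p+2r$ elements.*

**Proof:** In a valid orientation, each junction has indegree 1 and each ring of degree $d$ has indegree $d-2$. Thus the number of edges of $N$ is the number of junctions and ring vertices, minus $2r$. Each thread has one more pivot than it has inner elements. Adding over the threads gives the claim. ∎

### 5.2 Outlets and Marks

Each pivot and each inner element has a left corner and a right corner, relative to the direction of its thread. Give every pivot a label L or R. The corner named by the label is an *outlet*, and the pivot's other corner is *marked*. Each inner element $x_i$ has one outlet, on the same side as the mark of $p_i$.

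Initially, one special thread has four pivots, labeled R, L, L, L. Every other thread has two pivots, labeled R, L. At the second pivot of the special thread, replace the outlet by an additional mark, the *root mark*.

We may *lengthen* a thread by inserting a new pivot, with either label, and a new inner element just before its last pivot.

**Lemma 5.4.** *After any sequence of lengthenings, there is at most one mark between consecutive outlets around a region.*

**Proof:** Walk around the region, keeping it on the right. Apart from ring edges, the walk consists of right sides of threads traversed forward and left sides traversed backward. Every thread has first label R and last label L, so each of these sides begins with an outlet. It therefore suffices to consider two marks on the same side of one thread.

In the direction of the thread, the mark of a pivot $p_i$ with $i<k$ is followed on its side by the outlet of $x_i$. The root mark is followed on its side by the outlet of the third pivot. So there is an outlet between any two such marks. ∎

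For a region $R$ with $\mu(R)$ marks and $o(R)$ outlets, define its *balance* to be

$$
\beta(R)=2\mu(R)-o(R)-2.
$$

**Lemma 5.5.** *With polynomially many lengthenings, we can make every balance zero.*

**Proof:** We first show that the balances sum to zero. Let $q$ be the number of inner elements and $n_3$ the number of vertices of degree 3. All other vertices of the skeleton have degree 2, so by Euler's formula there are $2+n_3/2-r$ regions. There are $p+1$ marks and $p+q-1$ outlets. Hence

$$
\sum_R\beta(R)=2(p+1)-(p+q-1)-(4+n_3-2r)=p+2r-(q+n_3+1).
$$

The elements are the $q$ inner elements, the $n_3$ vertices of degree 3, and $z$. By Lemma 5.3, the sum is zero.

A lengthening adds an outlet on one side of a thread, and both a mark and an outlet on the other side. It therefore transfers one unit of balance across the thread, in a direction that we choose through the new label.

Take a spanning tree of the dual of $N$. Working from its leaves, set the balance of each region to zero by transfers to or from its parent. The last region then has balance zero too. Each tree edge needs at most $\sum_R|\beta(R)|$ lengthenings, where the sum is taken over the initial balances. ∎

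### 5.3 Connectors

Fix the threads as in Lemma 5.5.

**Lemma 5.6.** *The outlets of each region can be joined in pairs by disjoint curves within the region, so that every resulting part contains exactly one mark.*

**Proof:** The skeleton is connected, so a region is an open disk. Its outlets divide its boundary walk into intervals, each containing at most one mark. If there are $\mu$ marks, there are $2\mu-2$ outlets. Every region has an outlet, so $\mu\ge2$. We use induction on $\mu$.

If $\mu=2$, there are two intervals and both are marked. Join the two outlets.

If $\mu>2$, there are more intervals than marks, so some marked interval is next to an unmarked one. Join the two outlets that bound this marked interval. This cuts off a part with one mark. In the rest of the disk, the two neighboring intervals merge into an interval with at most one mark. There remain $\mu-1$ marks and $2(\mu-1)-2$ outlets, so the induction applies. ∎

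Along each curve, add a *connector*, which is a path of length two through a new *midpoint*. Attach a leaf $s$ in the corner with the root mark. This completes $G$. The vertex $s$ has degree 1, the midpoints and $z$ have degree 2, and every other vertex has degree 3.

The faces of $G$ are exactly the following, and they are all distinct:

- the root face $F_0$;
- the $r$ ring faces;
- for each pivot $x$, the face $F(x)$ that contains its original mark.

Both thread edges at $x$ lie on the boundary of $F(x)$.

### 5.4 Overall Reduction

Call a perfect matching of the skeleton *proper* if it contains exactly one edge of each ring cycle.

**Lemma 5.7.** *Proper matchings correspond bijectively to valid orientations of $N$.*

**Proof:** A thread has an even number of edges, and a perfect matching covers all its internal vertices. The matching therefore takes alternate edges of the thread in one of two ways, and contains exactly one of its two end edges. Orient the corresponding edge of $N$ toward that end.

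A junction is covered exactly once if and only if it has indegree 1. The ring vertices not covered by thread edges are those at outgoing half-edges. They are covered by a single ring edge if and only if there are two of them and they are consecutive. ∎

It remains to show that the admissible paths are exactly the graphs $G-M$, where $M$ is a proper matching.

**Lemma 5.8.** *If $M$ is a proper matching, then $G-M$ is a Hamiltonian path from $s$ to $z$.*

**Proof:** In $G-M$, the vertices $s$ and $z$ have degree 1 and all others have degree 2. So $G-M$ consists of a path from $s$ to $z$ and possibly some cycles.

Assign to each ring face its edge in $M$. Assign to each face $F(x)$ the edge of $M$ at $x$. Every face other than $F_0$ receives an edge on its boundary, and different faces receive different edges.

Suppose that $G-M$ has a cycle, and let $K$ be an innermost one. The path lies outside $K$, because $s$ is on the outer face. Thus no vertex lies inside $K$. If $j$ edges lie inside $K$, they are chords and divide its interior into $j+1$ faces. Each of these faces is assigned a different one of the $j$ chords, which is impossible. ∎

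**Lemma 5.9.** *Every admissible path ends at $z$, and its omitted edges form a proper matching.*

**Proof:** Let $P$ be an admissible path ending at $y$, and let $M$ be its set of omitted edges. Then $M$ is a matching that covers exactly $y$ and the vertices of degree 3. Since $P$ contains no cycle, $M$ has at least one edge on each ring cycle. Let $\rho\ge r$ be the total number of ring edges in $M$.

Suppose first that $y=z$. Then $M$ is a perfect matching of the skeleton. The pivots are matched to $p$ elements, and the ring edges cover another $2\rho$. By Lemma 5.3, $\rho=r$, so $M$ is proper.

Otherwise $y$ is a midpoint. Then $z$ is not covered, and $M$ contains exactly one connector edge $xy$. The vertex $x$ is either an inner element or a pivot. We rule out both cases.

If $x$ is an inner element, all pivots are matched by thread edges. The skeleton edges of $M$ then cover $p+2\rho\ge p+2r$ elements. But they cover neither $x$ nor $z$, contradicting Lemma 5.3.

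If $x$ is a pivot, the skeleton edges of $M$ cover every element except $z$. Hence $(p-1)+2\rho=p+2r-1$, and again $\rho=r$. We can therefore assign edges to faces as in Lemma 5.8, except that $F(x)$ receives none. This gives a bijection between $M\setminus\{xy\}$ and the faces other than $F_0$ and $F(x)$, in which each face receives an edge on its boundary.

Delete the edge dual to $xy$ from the face tree of $P$. Each of the two resulting trees has one more face than it has edges, and each of its edges is assigned to one of its own faces. Each tree therefore contains exactly one of $F_0$ and $F(x)$.

Let $S$ and $S'$ be the faces on the two sides of $xy$, named so that $S$ is in the same tree as $F(x)$ and $S'$ is in the same tree as $F_0$. The three corners at $x$ belong to $S$, $S'$, and $F(x)$. Thus one of the two thread edges at $x$, say $e$, has $S$ on one side and $F(x)$ on the other. This edge belongs to $P$.

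The tree path from $F(x)$ to $S$, together with the dual of $e$, is a cycle in the dual graph. (It is a loop if $S=F(x)$.) Draw it as a simple closed curve $\gamma$. Since $\gamma$ crosses $P$ exactly once, it separates $s$ from $y$.

On the other hand, $s$ is incident with $F_0$ and $y$ is incident with $S'$. The tree path from $F_0$ to $S'$ lies in the other tree, so it uses no face or edge met by $\gamma$. Following this path gives a curve from $s$ to $y$ that avoids $\gamma$, a contradiction. ∎

Lemmas 5.7, 5.8, and 5.9 give the required bijection. The construction and both translations take polynomial time, which proves Theorem 5.1.

## 6 Conclusion and Further Work

Planarity changes the complexity of Thomason's problem in subcubic graphs from PPA-complete to PPAD-complete. The same change occurs for SMITH when all vertices but one are cubic and induce a planar graph. Planar SMITH is also in PPAD. In particular, unless PPA = PPAD, a proof that SMITH is PPA-hard in cubic graphs must use nonplanar graphs.

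We have not shown that SMITH is PPAD-hard in planar graphs. The edges from $t$ to the midpoints make our instances nonplanar. They also ensure that a Hamiltonian cycle can break at most one connector in each copy of $G$, which Lemma 5.9 needs. For cubic graphs, planar or not, the running time of Thomason's algorithm is known to be exponential [2, 7], but the complexity of SMITH remains open.

A second question concerns paths in planar graphs of larger degree. Equation (1) can fail at a vertex of degree 4 that is not on the root face. We do not know whether SECOND HAMILTONIAN PATH is in PPAD for all planar graphs.

## References

[1] A. Björklund, P. Kaski, and J. Nederlof. Another Hamiltonian cycle in bipartite Pfaffian graphs. In *Proceedings of the 51st International Colloquium on Automata, Languages, and Programming*, 2024.

[2] M. Briański and A. Szady. A short note on graphs with long Thomason chains. *Discrete Mathematics*, 345, 2022.

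[3] A. Deligkas, J. Fearnley, A. Hollender, and T. Melissourgos. Pure-Circuit: Strong inapproximability for PPAD. In *Proceedings of the 63rd IEEE Symposium on Foundations of Computer Science*, 2022.

[4] E. D. Demaine and M. Rudoy. Hamiltonicity is hard in thin or polygonal grid graphs, but easy in thin polygonal grid graphs. arXiv:1706.10046, 2017.

[5] J. Edmonds and L. Sanità. On finding another room-partitioning of the vertices. *Electronic Notes in Discrete Mathematics*, 36:1257–1264, 2010.

[6] R. A. Hearn and E. D. Demaine. *Games, Puzzles, and Computation*. A K Peters, 2009.

[7] A. Krawczyk. The complexity of finding a second Hamiltonian cycle in cubic graphs. *Journal of Computer and System Sciences*, 58(3):641–647, 1999.

[8] C. Li, G. Yu, and B. Zhou. Cycles in Hamiltonian graphs of minimum degree at least three. arXiv:2612.40843.

[9] Z. Liu. SMITH is PPA-complete. arXiv:2612.36592, 2026.

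[10] C. H. Papadimitriou. On the complexity of the parity argument and other inefficient proofs of existence. *Journal of Computer and System Sciences*, 48(3):498–532, 1994.

[11] A. G. Thomason. Hamiltonian cycles and uniquely edge colourable graphs. *Annals of Discrete Mathematics*, 3:259–268, 1978.

[12] W. T. Tutte. On Hamiltonian circuits. *Journal of the London Mathematical Society*, 21:98–101, 1946.

[13] L. A. Végh and B. von Stengel. Oriented Euler complexes and signed perfect matchings. *Mathematical Programming*, 150:153–178, 2015.
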